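\documentclass[preprint,pre,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Origin of the broad quasi-elastic line in liquid mercury}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutron spectra of liquid mercury at small wave numbers show a quasi-elastic line with a halfwidth of 2 meV and a cross section of 1.5 barn, which has been attributed to short-lived magnetic moments. We show that most of the line in the time-of-flight data of Badyal {\it et al.} is due to neutrons that scatter once in the mercury and once in a niobium wall of the cell. We derive this contribution in closed form. Without adjustable parameters it gives a cross section of 1.2--1.5 barn and a mean halfwidth of about 1.5 meV. Subtracting it removes the conflict between the reported line and the nuclear sum rules. We also show that the static susceptibility limits the paramagnetic cross section of mercury to 0.1 barn, whatever the lifetime of the moments. The same bound excludes the paramagnetic cross sections proposed for liquid gallium and lead.
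\end{abstract}
\maketitle

\section{Introduction}

An atom in a dense liquid rattles among its neighbors for a fraction of a picosecond before it diffuses away. This cage motion governs the width of the dynamic structure factor $S(q,E)$ near the main peak of the static structure factor $S(q)$. At small wave numbers $q$ it should be nearly invisible, because the rattling amplitude is much smaller than the wavelength of the probe.

Liquid mercury has appeared to be an exception. Bove {\it et al.}\cite{bove} found a broad quasi-elastic line underneath the narrow line due to self-diffusion. Badyal {\it et al.}\cite{badyal} studied it at higher resolution on the MARI spectrometer, in the work that established cage diffusion in mercury. They obtained a halfwidth of 2 meV, independent of $q$ below 1 \AA$^{-1}$, and an intensity of more than 20\% of the incoherent scattering. Molecular dynamics gives 0.4\% for the cage contribution\cite{bovemd}. Badyal {\it et al.} suggested that valence fluctuations add a magnetic cross section of about 1.5 barn.

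Patty {\it et al.}\cite{patty} developed this suggestion. They concluded that at least a fifth of the mercury ions carry a moment at any instant, and they assigned similar moments to liquid Ga, Pb and Al. To our knowledge, later experiments on gallium\cite{thesis} have not confirmed a magnetic origin, and no other quantitative account of the mercury line has been given.

Multiple scattering is a well-known hazard in such experiments. Its theory for slabs goes back to Vineyard\cite{vineyard} and Sears\cite{sears}, and events involving both the sample and its container can be treated numerically\cite{copley,soper}. Wuttke\cite{wuttke} showed how strongly it distorts quasi-elastic spectra at small $q$, and Pintschovius {\it et al.}\cite{pint} traced spurious inelastic peaks to scattering involving cryostat walls. The correction described in Ref.~\cite{badyal}, however, covers only repeated scattering within the mercury.

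We calculate the omitted wall--mercury term and find that it has the intensity, and nearly the shape, of the reported line. We then use sum rules to test what remains, and to bound any paramagnetic contribution. The transport theory and the sum rules are standard. What is new is the identification of the line, its quantitative evaluation, and the resulting limits on the proposed moments. We use only the published cell dimensions and fit parameters, together with tabulated constants.

\section{Calculation and Data Analysis}

The high-resolution data of Ref.~\cite{badyal} were taken at an incident energy of 20 meV ($k=3.107$ \AA$^{-1}$), with the beam normal to a flat cell. The cell held a layer of mercury of thickness $d=0.0816$ cm and density $n=0.0408$ \AA$^{-3}$ between two niobium walls, each of thickness $t=0.12$ cm. Its radius was so much larger than its thickness that we treat it as an infinite slab.

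We write the nuclear cross section per mercury atom as
\begin{equation}
\frac{d^2\sigma}{d\Omega\,dE}=\frac{\sigma_c}{4\pi}\frac{k'}{k}\,I(q,E),\qquad I=S_c+rS_i .
\end{equation}
Here $S_c$ and $S_i$ are the coherent and incoherent dynamic structure factors, $k'$ is the final wave number, $\sigma_c=20.24$ b, and $r=\sigma_i/\sigma_c=0.324$. In these units the reported line has an area of about 0.07 at $q=0.45$ \AA$^{-1}$.

At 20 meV the total cross sections, including absorption, are 446 b for Hg and 7.5 b for Nb\cite{lengths}. Niobium is bcc with lattice constant 3.30 \AA{} and density $n_w=0.0557$ \AA$^{-3}$. The optical thicknesses of the liquid and of one wall are therefore
\begin{equation}
\tau_s=1.48,\qquad \tau_w=0.050 .
\end{equation}

Consider a neutron that is Bragg scattered by a wall and then scattered by the mercury into a detector at a small angle. The second collision must nearly undo the first. The mercury therefore receives a wave-vector transfer close to a reciprocal lattice vector of niobium, where its line is strong and meV wide, but the event is recorded at small $q$. The two collisions can also occur in the opposite order. Neither history is present in the empty-cell run, and neither is included in an integration over the sample volume alone.

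To evaluate these histories we make two approximations. We take the wall scattering to be elastic. We also set $k'=k$ in the angles and attenuation coefficients, which is the usual quasi-elastic approximation.

Let $z$ be the beam direction, $x(z)$ the optical depth measured from the entrance face, and $X=\tau_s+2\tau_w$. A neutron scatters at depth $x_1$ into a direction $\bm\Omega$ with $\Omega_z=u$. It scatters again at depth $x_2$ into the final direction $\bm\Omega_f$, at an angle $\phi$ to the beam. Its probability of surviving the three flights is
\begin{equation}
\exp\Big[-x_1-\frac{|x_2-x_1|}{|u|}-\frac{X-x_2}{\cos\phi}\Big]
=e^{-X}\,e^{-a(u)|x_2-x_1|}\,e^{-(X-x_2)(\sec\phi-1)},
\label{survive}
\end{equation}
where
\begin{equation}
a(u)=\frac{1}{|u|}-{\rm sgn}\,u=\frac{1-u}{|u|}.
\end{equation}
We have used the fact that $x_2-x_1$ has the sign of $u$.

For a neutron scattered only once, Eq.~(\ref{survive}) holds with $x_1=x_2$. In both cases the last factor lies between $e^{-\delta}$ and 1, with $\delta=X(\sec\phi-1)$. Dropping it changes the ratio of double to single scattering by at most a factor $e^{\pm\delta}$. At $q=0.45$ \AA$^{-1}$ we have $\phi\le8.3^\circ$ and $\delta\le0.017$, so we drop it. The single scattering is then proportional to $nd\,e^{-X}I(q,E)$, and the data reduction divides out the prefactor.

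For a given order of the collisions and a given sign of $u$, exactly one of the two walls can take part. For example, a neutron scattered first by a wall reaches the liquid from the front wall if $u>0$, and from the back wall if $u<0$. Let $y$ and $y'$ be the distances of the wall collision and the liquid collision from the interface between them. Then $|x_2-x_1|=\tau_w y/t+\tau_s y'/d$. The path element for the second collision carries a factor $1/|u|$. In all four cases the depth integral is therefore
\begin{equation}
\frac{1}{|u|}\int_0^t dy\int_0^d dy'\,e^{-a(\tau_w y/t+\tau_s y'/d)}=t\,d\,H(u),
\end{equation}
with
\begin{equation}
H(u)=\frac{1-e^{-\tau_s a}}{\tau_s(1-u)}\;\frac{1-e^{-\tau_w a}}{\tau_w a}.
\label{H}
\end{equation}

Let $P(\bm\Omega\to\bm\Omega')=n_wt\,d\sigma_w/d\Omega'$ be the scattering probability per unit solid angle for one wall. Adding the two orders and dividing by the single-scattering prefactor, we find that the corrected data contain the extra term
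\begin{equation}
I_\times(E)=\int d\Omega\,H(u)\Big[P(\hat{\bf z}\to\bm\Omega)\,I(k|\bm\Omega_f-\bm\Omega|,E)
+P(\bm\Omega\to\bm\Omega_f)\,I(k|\bm\Omega-\hat{\bf z}|,E)\Big].
\label{general}
\end{equation}
Histories with three or more collisions that involve both materials have nonnegative probabilities. Within our approximations, Eq.~(\ref{general}) is thus a lower bound on the omitted wall--mercury scattering at every energy.

In the forward direction the two terms are equal, because the elastic cross section of the wall is even in the wave-vector transfer (Friedel's law). Hence
\begin{equation}
I_\times(E)=2\int d\Omega\,H(u)\,P(\hat{\bf z}\to\bm\Omega)\,I\big(k\sqrt{2-2u},E\big),\qquad \phi\to0 .
\label{forward}
\end{equation}
Equation (\ref{forward}) needs no model of the liquid, and it holds for any texture common to the two walls. It expresses the correction through the diffraction pattern of the empty cell and the wide-angle spectra of the sample.

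For an untextured wall, $P$ is concentrated on the Debye--Scherrer cones. A family of reflections with wave number $G_j<2k$ and multiplicity $m_j$ has a cone at $u_j=1-G_j^2/2k^2$. Its powder-averaged cross section per atom is
\begin{equation}
\frac{d\sigma_w}{d\Omega}=(2\pi)^3n_wb^2e^{-2W_j}\,m_j\,\frac{\delta(Q-G_j)}{4\pi G_j^2},
\end{equation}
where $Q$ is the wave-number transfer\cite{squires}. Integrating with $d\Omega=2\pi Q\,dQ/k^2$ gives
\begin{equation}
\sigma_j=\frac{4\pi^3n_wb^2m_j}{k^2G_j}\,e^{-2W_j},\qquad p_j=n_wt\,\sigma_j .
\end{equation}
We use $b=7.054$ fm\cite{lengths} and $2W_j=BG_j^2/8\pi^2$ with $B\approx0.45$ \AA$^2$. A 10\% change in $B$ changes our result by 1\%. Equation (\ref{forward}) becomes
\begin{equation}
I_\times(E)=\sum_j w_j\,I(G_j,E),\qquad w_j=2p_jH(u_j).
\label{main}
\end{equation}
This is our main result. The additional line is a weighted sum of the spectra of mercury at the Bragg positions of niobium.

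Five families contribute at 20 meV. They are listed in Table \ref{rings}, and their weights add up to $\sum_jw_j=0.046$. The two strongest are visible in Ref.~\cite{badyal} as remnants of container scattering, (110) near $50^\circ$ and (211) at 4.7 \AA$^{-1}$.

\begin{table}
\caption{The niobium reflections at 20 meV and their weights $w_j$ in Eq.~(\ref{main}). The last two columns give the halfwidth and the hard-sphere structure factor of mercury at $G_j$.}
\label{rings}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$hkl$&$m_j$&$G_j$ (\AA$^{-1}$)&$\sigma_j$ (b)&$100p_j$&$u_j$&$H(u_j)$&$100w_j$&$\Gamma_j$ (meV)&$S_{hs}$\\ \hline
110&12&2.693&1.52&1.016&0.624&1.044&2.12&0.68&1.60\\
200&6&3.808&0.52&0.345&0.249&0.825&0.57&1.36&0.72\\
211&24&4.664&1.62&1.080&$-0.127$&0.484&1.05&2.05&1.33\\
220&12&5.385&0.67&0.449&$-0.502$&0.413&0.37&2.73&0.85\\
310&24&6.021&1.15&0.770&$-0.878$&0.327&0.50&3.41&0.89\\
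\end{tabular}
\end{ruledtabular}
\end{table}

For the spectra of the liquid we take the line shape that Ref.~\cite{badyal} used in its own multiple scattering correction. Apart from the detailed-balance factor, this is
\begin{equation}
I(G_j,E)=\frac{r+S(G_j)}{\pi}\,\frac{\Gamma_j}{E^2+\Gamma_j^2},\qquad \Gamma_j=\hbar D_sG_j^2,
\label{kernel}
\end{equation}
with the measured self-diffusion coefficient $D_s=0.143$ \AA$^2$/ps.

To show how much the structure matters, we use two choices for $S(G_j)$. The first is $S=1$. The second is the Percus--Yevick hard-sphere structure factor, with the diameter $\sigma_{hs}=2.81$ \AA{} adopted in Ref.~\cite{badyal}. The packing fraction is then $\eta=0.474$, and\cite{baxter}
\begin{equation}
\frac{1}{S_{hs}(Q)}=\Big|1-\frac{6\eta}{(1-\eta)^2}\int_0^1ds\,e^{iQ\sigma_{hs}s}\big[(1+2\eta)(s^2-1)-3\eta(s-1)\big]\Big|^2 .
\end{equation}
The area of the additional line is
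\begin{equation}
A_\times=\sum_jw_j\,[r+S(G_j)]=
\begin{cases}0.061,&S=1,\\ 0.075,&S=S_{hs}.\end{cases}
\label{area}
\end{equation}

As a check on the sensitivity to the wall pattern, we spread the same total probability $p=\sum_jp_j=0.0366$ uniformly over all directions and set $\tau_w=0$. The total weight is then $p\int_{-1}^1H\,du$. Changing the integration variable to $a$ gives
\begin{eqnarray}
\tau_s\int_{-1}^1H\,du&=&\int_0^\infty\frac{1-e^{-\tau_sa}}{a(a+1)}\,da+\int_2^\infty\frac{1-e^{-\tau_sa}}{a(a-1)}\,da\nonumber\\
&=&\gamma_E+\ln2\tau_s+2\sinh\tau_s\,{\rm E}_1(\tau_s)+{\rm E}_1(2\tau_s),
\label{iso}
\end{eqnarray}
where $\gamma_E$ is Euler's constant and ${\rm E}_1$ is the exponential integral. The total weight is 0.052, compared with 0.050 from the five cones at $\tau_w=0$. The size of the effect does not depend on a coincidence in the Bragg angles.

At a small finite angle, Eq.~(\ref{general}) gives
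\begin{equation}
I_\times(E)=\sum_jp_j\int_0^\pi\frac{d\psi}{\pi}\,[H(u_j)+H(v_j)]\,I\big(k\sqrt{2-2v_j},E\big),
\end{equation}
with $v_j=u_j\cos\phi+(1-u_j^2)^{1/2}\sin\phi\cos\psi$. The terms linear in $\phi$ vanish on averaging over $\psi$. For $S=1$, the area at $q=0.45$ \AA$^{-1}$ is about 3\% below its forward value, mostly because the (211) cone reaches the plane of the slab. We use the forward values below.

Finally, $k'$ differs from $k$ by at most 11\% for $|E|\le4$ meV. The smooth first-order corrections are odd in $E$ and cancel in symmetric integrals. There are also Bragg edges in the histories that end in a wall. The more important one closes the (310) cone for $E>1.2$ meV and affects 5\% of the total weight. We estimate the effect of these kinematic approximations at about 10\%. This is an estimate and not a bound.

\section{Discussion}

Table \ref{compare} compares Eq.~(\ref{main}) with the published fit. The calculated cross section $\sigma_cA_\times$ is 1.2--1.5 b, against the reported 1.5 b. The calculated ratio to the incoherent line is 19--23\%, against the reported 22\%. The calculated line is somewhat narrower than the fitted one, and it supplies 65--82\% of the fitted intensity between 2 and 4 meV. No parameter has been adjusted.

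\begin{table}
\caption{The broad line fitted in Ref.~\cite{badyal}, compared with the wall--mercury scattering. The fit refers to $q=0.45$ \AA$^{-1}$, except for the cross section, which was extrapolated to $q=0$. The calculated halfwidth is the area-weighted mean of the $\Gamma_j$. The wing weight $M$ is defined in Eq.~(\ref{M}).}
\label{compare}
\begin{ruledtabular}
\begin{tabular}{lccc}
&Published fit&Eq.~(\ref{main}), $S=1$&Eq.~(\ref{main}), $S=S_{hs}$\\ \hline
Area&0.07&0.061&0.075\\
Cross section (b)&1.5&1.2&1.5\\
Halfwidth (meV)&2&1.5&1.4\\
$10^3I$ at 1 meV (meV$^{-1}$)&8.9&8.1&10.1\\
$10^3I$ at 2 meV (meV$^{-1}$)&5.6&3.9&4.6\\
$10^3I$ at 3 meV (meV$^{-1}$)&3.4&2.2&2.6\\
$10^3I$ at 4 meV (meV$^{-1}$)&2.2&1.4&1.6\\
Wing weight $M$&0.024&0.017&0.020\\
\end{tabular}
\end{ruledtabular}
\end{table}

The mechanism also explains why the line looked intrinsic. Its width does not vanish as $q\to0$, because the width is set at the fixed wave numbers $G_j$. Its time scale is that of cage diffusion, because the mercury really is being probed at interatomic distances. It is absent from the empty-cell spectra, which involve no liquid. It is also absent from the vanadium spectra, since vanadium scatters almost elastically at these $G_j$.

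It remains to ask whether the data leave room for anything unusual in the liquid itself. We consider nuclear and magnetic scattering in turn. For any spectrum $F$ that obeys detailed balance we write
\begin{equation}
\tilde F(E)=\frac{1-e^{-\beta E}}{\beta E}\,F(E),\qquad \beta=1/k_BT .
\end{equation}
This function is even and nonnegative. The Lorentzians fitted in Ref.~\cite{badyal} describe $\tilde I$, and so does Eq.~(\ref{kernel}).

First, nuclear single scattering is restricted by two sum rules. The coherent part satisfies $\int\tilde S_c\,dE=\chi(q)$, where $\chi(q)\simeq S(q)$ is the static density response. The incoherent part satisfies the f-sum rule $\int ES_i\,dE=\hbar^2q^2/2m$, with $m$ the atomic mass\cite{squires}. Since the even part of $\beta E^2/(1-e^{-\beta E})$ is $\beta E^2/2$, this is equivalent to
\begin{equation}
\int E^2\tilde S_i\,dE=\hbar^2q^2k_BT/m .
\end{equation}
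We define the weight in the wings as
\begin{equation}
M=\int_{-E_1}^{E_1}\min\Big(\frac{E^2}{E_0^2},1\Big)\,\tilde I(q,E)\,dE,
\label{M}
\end{equation}
with $E_0=2$ meV and $E_1=4$ meV. This window avoids the spurious peak at 5 meV reported in Ref.~\cite{badyal}. Bounding the weight function by $E^2/E_0^2$ in the incoherent part, and by 1 in the coherent part, gives
\begin{equation}
M\le r\,\frac{\hbar^2q^2k_BT}{mE_0^2}+\chi(q).
\label{bound}
\end{equation}
This holds for any interatomic forces and any line shape. At $q=0.45$ \AA$^{-1}$ and 293 K the right-hand side is $0.0086+\chi(q)$.

A Lorentzian of unit area and halfwidth $\Gamma$ contributes
\begin{equation}
\frac{2}{\pi}\Big[\frac{\Gamma}{E_0}-\Big(1+\frac{\Gamma^2}{E_0^2}\Big)\arctan\frac{E_0}{\Gamma}+\arctan\frac{E_1}{\Gamma}\Big]
\end{equation}
to $M$. This equals 0.341 for $\Gamma=2$ meV. For the five $\Gamma_j$ it equals 0.227, 0.318, 0.342, 0.335 and 0.317, which gives the last row of Table \ref{compare}.

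The fitted line has $M=0.024$. It violates Eq.~(\ref{bound}) unless $\chi(q)\ge0.015$, three times the value $S(0)=0.005$ quoted in Ref.~\cite{badyal}. After subtraction of $I_\times$, the remainder is only $M=0.003$--$0.007$, which satisfies the bound for any $\chi(q)$.

A remainder of this size is expected. The wings of the ordinary self-diffusion line contribute 0.003, and a coherent line of area 0.005 and halfwidth 2 meV would contribute 0.002. If the self-diffusion wings were already included in the sharp line of the fit, they should be added to the remainder. It then becomes 0.006--0.010, still below the bound of 0.014 obtained with $\chi(q)=S(0)$. The corrected intensity therefore calls for no additional cross section.

Second, the paramagnetic explanation can be tested independently of our calculation. It was argued in Refs.~\cite{badyal,patty} that picosecond moments would escape detection in a static susceptibility measurement. This is not so in thermal equilibrium. As in Ref.~\cite{patty}, we take the moments on different ions to be uncorrelated.

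Let $\mu_z$ be a component of the moment of one ion; it vanishes when the shell is closed. Let $|\alpha\rangle$ be the eigenstates of the whole liquid, with energies $E_\alpha$ and Boltzmann weights $\rho_\alpha$. The spectrum of the moment is
\begin{equation}
C(E)=\sum_{\alpha,\alpha'}\rho_\alpha\,|\langle\alpha'|\mu_z|\alpha\rangle|^2\,\delta(E-E_{\alpha'}+E_\alpha).
\end{equation}
Second-order perturbation theory for the free energy in a static field gives the molar susceptibility of the moments\cite{kubo},
\begin{equation}
\chi_\mu=N_A\sum_{\alpha,\alpha'}|\langle\alpha'|\mu_z|\alpha\rangle|^2\,\frac{\rho_\alpha-\rho_{\alpha'}}{E_{\alpha'}-E_\alpha}
=N_A\beta\int\tilde C(E)\,dE ,
\label{kubo}
\end{equation}
where terms with $E_\alpha=E_{\alpha'}$ are defined by their limit.

The same function $C$ determines the neutron scattering\cite{squires}. At small $q$, a line in $\tilde C$ of area $\mu^2/3$ has the cross section
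\begin{equation}
\sigma_m=\frac{2\pi}{3}(\gamma r_0)^2\frac{\mu^2}{\mu_B^2}=0.609\,\frac{\mu^2}{\mu_B^2}\ {\rm b},
\end{equation}
with $(\gamma r_0)^2=0.291$ b. Because $\tilde C\ge0$, the rest of the spectrum can only increase the integral in Eq.~(\ref{kubo}). It follows that
\begin{equation}
\chi_\mu\ge\frac{N_A\mu^2}{3k_BT}=0.205\,\frac{\sigma_m/{\rm b}}{T/{\rm K}}\ {\rm cm^3/mol}.
\label{curie}
\end{equation}
The linewidth does not appear in this inequality. A short lifetime spreads the spectrum out, but the susceptibility depends only on its area.

The measured susceptibility obeys $\chi_{\rm exp}\ge\chi_\mu-\chi_d$, where $\chi_d$ is the magnitude of the Larmor and Landau diamagnetism and the positive Pauli term has been dropped. We allow $\chi_d=100\times10^{-6}$ cm$^3$/mol. This is generous: as a Larmor term it corresponds to $\sum\langle r^2\rangle=35$ \AA$^2$ per ion, more than for a neutral Hg or Pb atom.

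Table \ref{magnetic} shows the resulting limits. For mercury, 1.5 b would require a paramagnetic susceptibility thirty times larger in magnitude than the observed diamagnetic one. The largest allowed cross section is 0.095 b. The values proposed for Ga and Pb\cite{patty} also exceed their limits, by factors of about five and three. Those values come from diffraction data, and we have used the assumption of Ref.~\cite{patty} that the scattering is quasi-elastic, so that $C$ and $\tilde C$ have nearly the same area. With this allowance for $\chi_d$, the small cross section proposed for Al is not excluded.

\begin{table}
\caption{Paramagnetic cross sections proposed in Ref.~\cite{patty}, the susceptibilities they require by Eq.~(\ref{curie}), the tabulated susceptibilities of the liquids\cite{crc}, and the largest cross sections these allow. Susceptibilities are in $10^{-6}$ cm$^3$/mol (cgs).}
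\label{magnetic}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$T$ (K)&Proposed $\sigma_m$ (b)&Required $\chi_\mu$&$\chi_{\rm exp}$&Largest $\sigma_m$ (b)\\ \hline
Hg&293&1.5&1050&$-33.5$&0.095\\
Ga&326&0.88&550&$+2.5$&0.16\\
Pb&613&0.7&230&$-15.5$&0.25\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{main}) can be checked directly. Doubling the thickness of both walls should increase the additional line by a factor of 1.9. The Bragg term should disappear when the incident and final energies are both below the niobium cutoff of 3.76 meV. With the polarization along ${\bf q}$, paramagnetic scattering is entirely spin flip, whereas the spin-flip fraction of $I_\times$ is at most $2r/[3(r+S)]$, about one sixth.

Two other natural checks would be misleading. Heating the sample, as proposed in Ref.~\cite{badyal}, also broadens $I_\times$, since $\Gamma_j\propto D_s$. Thinning the sample does not reduce $I_\times$ relative to the single scattering, since $H$ increases as $\tau_s$ decreases.

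Finally, we note the limits of this work. We have compared with published fit parameters and not with raw spectra, and we have assumed untextured walls. We have evaluated $I_\times$ only at small angles, so we have not reproduced the reported decrease of the line with increasing $q$. The fits of Ref.~\cite{badyal} below 1.9 \AA$^{-1}$ contain a single broad Lorentzian, which absorbs $I_\times$. The coherent halfwidths should therefore be refitted wherever $S(q)$ is not much larger than 0.07. The evidence for cage diffusion above 2 \AA$^{-1}$ rests on a much stronger signal, and we do not question it. For Ga and Pb we have excluded the proposed paramagnetism, but we have not identified the source of the excess intensity.

We have also not modeled the experiment of Bove {\it et al.}\cite{bove}, which used a different cell and spectrometer and gave a line of similar strength. Equations (\ref{bound}) and (\ref{curie}) apply to that line as well. Moreover, an intrinsic line of area 0.07 would add to $I_\times$ and give a total of 0.13--0.15 on MARI, twice what was observed. The agreement between the two experiments thus does not confirm an intrinsic mode, and the multiple scattering in the other experiment deserves a similar analysis.

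In conclusion, double scattering between the mercury and its niobium cell accounts for most of the broad line seen on MARI at small wave numbers, with no adjustable parameter. What remains is of the size expected from ordinary nuclear scattering. Independently, the proposed paramagnetic cross section of mercury exceeds the limit set by its susceptibility by more than a factor of ten. These spectra therefore provide no evidence that valence fluctuations amplify the cage diffusion signal.

\begin{thebibliography}{99}
\bibitem{bove} L. E. Bove {\it et al.}, Phys. Rev. Lett. {\bf 87}, 215504 (2001).
\bibitem{badyal} Y. S. Badyal, U. Bafile, K. Miyazaki, I. M. de Schepper, and W. Montfrooij, Phys. Rev. E {\bf 68}, 061208 (2003); cond-mat/0307481.
\bibitem{bovemd} L. E. Bove {\it et al.}, J. Non-Cryst. Solids {\bf 307--310}, 842 (2002).
\bibitem{patty} M. Patty, K. Schoen, and W. Montfrooij, Phys. Rev. E {\bf 73}, 021202 (2006); cond-mat/0506612.
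\bibitem{thesis} M. R. Patty, {\it Single Particle Dynamics in Liquid Metals}, Ph.D. thesis, University of Missouri (2008).
\bibitem{vineyard} G. H. Vineyard, Phys. Rev. {\bf 96}, 93 (1954).
\bibitem{sears} V. F. Sears, Adv. Phys. {\bf 24}, 1 (1975).
\bibitem{copley} J. R. D. Copley, Comput. Phys. Commun. {\bf 7}, 289 (1974).
\bibitem{soper} A. K. Soper and P. A. Egelstaff, Nucl. Instrum. Methods {\bf 178}, 415 (1980).
\bibitem{wuttke} J. Wuttke, Phys. Rev. E {\bf 62}, 6531 (2000); cond-mat/0002363.
\bibitem{pint} L. Pintschovius {\it et al.}, arXiv:1404.0522 (2014).
\bibitem{lengths} V. F. Sears, Neutron News {\bf 3}(3), 26 (1992). The absorption cross sections at 25.3 meV, 372.3 b for Hg and 1.15 b for Nb, are scaled as $1/k$.
\bibitem{squires} G. L. Squires, {\it Introduction to the Theory of Thermal Neutron Scattering} (Dover, New York, 1996).
\bibitem{baxter} R. J. Baxter, Aust. J. Phys. {\bf 21}, 563 (1968).
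\bibitem{kubo} R. Kubo, J. Phys. Soc. Jpn. {\bf 12}, 570 (1957).
\bibitem{crc} {\it CRC Handbook of Chemistry and Physics} (CRC Press, Boca Raton), tables of the magnetic susceptibility of the elements.
\end{thebibliography}

\end{document}
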